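# Segal types are weak ω-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riehl and Shulman conjectured that the theorem "types are weak ω-groupoids" has an analogue for the Segal types of simplicial type theory. We prove this conjecture and a converse: a type is Segal if and only if its hom types are discrete and its tower of iterated hom types is a Batanin–Leinster weak ω-category. We also remove the Segal hypothesis from the dependent Yoneda lemma, extend that lemma from arrows to all pasting diagrams, and prove its converse. The conjecture follows from a transfer theorem, which also shows that Segal types form a weak (ω,2)-category and that every Rezk Θₘ-space has an underlying weak (ω,m)-category.

## 1. Introduction

Two central results of Riehl and Shulman's simplicial type theory (STT) [RS] are the coherence of composition in Segal types and the dependent Yoneda lemma. We strengthen both, without adding axioms to STT.

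### Previous results

**Coherence.** Van den Berg and Garner [BG] and Lumsdaine [Lu] proved that the iterated identity types of any type carry an action of a contractible globular operad. Benjamin [Ben] gave an algorithmic version. Riehl and Shulman write that they "do not prove an analogue" of this theorem for Segal types, "but we conjecture that it should be possible" [RS, §1].

Inside STT they prove associativity, the unit laws, and unique filling of inner 3-horns. The strongest later result I know is due to de Jong, Kraus and Ljungström [JKL]: in homotopy type theory with an interval, Segal types have unique fillers for all inner horns.

To my knowledge the conjecture has remained open. The equations of an operad action must hold *judgmentally*, whereas chosen horn fillers are compatible only up to homotopy. The proofs in [BG, Lu] get their equations from the judgmental computation rule of path induction, and the Yoneda lemma has no such rule.

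**Yoneda.** The dependent Yoneda lemma [RS, Thm. 9.5] is an induction principle for one arrow in a Segal type, with values in a covariant family. Buchholtz and Weinberger [BW, §7] extended it to cocartesian families over Rezk types. In another direction, Gratzer, Weinberger and Buchholtz [GWB] constructed the Yoneda embedding in a modal extension of STT.

### New results

Let $H(A)$ be the tower of types $A,\ \hom_A(x,y),\ \hom_{\hom_A(x,y)}(f,g),\dots$. A weak $(\omega,m)$-category is a weak ω-category, in the internal sense of [BG], whose cells above dimension $m$ are weakly invertible. Definitions are in §2.

**Theorem A.** For a type $A$ in any context of STT, the following are equivalent.

1. $A$ is Segal.
2. The hom types of $A$ are discrete, and $H(A)$ admits the structure of a weak ω-category.
3. The hom types of $A$ are discrete, and there are operations $\varepsilon_x:\hom(x,x)$ and $\bullet:\hom(y,z)\to\hom(x,y)\to\hom(x,z)$ with $\varepsilon_y\bullet f=f$ for all $f:\hom(x,y)$.

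In this case $H(A)$ is a weak $(\omega,1)$-category, for an operad that contains the identity and composition operations of [RS]. The operations of positive dimension with any given arity, source and target are the terms of a contractible type. The same holds if the hom types above dimension 1 are replaced by identity types.

The implication (1)⇒(2) is the conjecture. By (3)⇒(1), once hom types are discrete, a single unit law forces coherence in every dimension. Discreteness cannot be omitted (§6).

**Theorem B.** Let $A$ be any type, not necessarily Segal.

1. Let $\pi$ be a pasting diagram and $a:A$. Let $H^\pi_a$ be the type of $\pi$-shaped diagrams in $H(A)$ with initial vertex $a$, and let $1_a$ be the constant diagram. For every covariant family $C$ over $H^\pi_a$, evaluation
$$\Big(\prod_{d:H^\pi_a}C(d)\Big)\to C(1_a)$$
is an equivalence. More generally, this holds for the marked sections of any marked family (§5).
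2. A family $C$ over $A$ is covariant if and only if its fibres are discrete and, for every $a$, the Yoneda map $\big(\prod_x(\hom(a,x)\to C(x))\big)\to C(a)$ has a section. That map is then an equivalence.

When $\pi$ is a single arrow, part (1) specializes to the dependent Yoneda lemmas of [RS] and [BW].

The main tool is **Theorem C** (§3). It turns a Segal $\Theta_m$-object in a model of type theory into a weak $(\omega,m)$-category, for any $0\le m\le\omega$. Further applications are in §7.

As in [BG, Lu], statements indexed by dimensions or pasting diagrams are metatheorems. The horn theorem of [JKL], in contrast, quantifies over dimensions internally.

The use of a suboperad of an endomorphism operad follows [Ba, BG, Lu]. We combine it with a logical relation in the style of [Sh], to obtain a homotopy transfer in the spirit of [BV]. The proof of Lemma 4.1 adapts Joyal's retract argument, also used in [RS, JKL]. Treating covariance as a transport operation follows an idea of [WL].

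## 2. Preliminaries

We write $\equiv$ for judgmental equality and $=$ for identity types. We use $\Sigma$- and $\Pi$-types with η-rules, identity types and function extensionality. Let $\mathcal C$ be the category of contexts over a fixed ambient context, in the syntax or in a model. Its maps are equal when they are judgmentally equal. When we call a map an equivalence or a context contractible, we regard contexts as iterated $\Sigma$-types.

### Facts about STT

STT includes relative function extensionality [RS, Axiom 4.6]. We write $\mathbf 2$ for its interval. A type $T$ is discrete exactly when $\sum_v\hom_T(u,v)$ is contractible for every $u$. We use the following results of [RS].

* **(F1)** $A$ is Segal if and only if $(\Delta^2\to A)\to(\Lambda^2_1\to A)$ is an equivalence. If $A$ is Segal, so is $B\to A$ (Thm. 5.5, Cor. 5.6).
* **(F2)** Discrete types are Segal, and the hom types of a Segal type are discrete (Prop. 7.3, Cor. 8.19).
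* **(F3)** A family $C$ is covariant if and only if $\mathrm{ev}_0:\big(\prod_{t:\mathbf 2}C(gt)\big)\to C(g0)$ is an equivalence for every arrow $g$ (Prop. 8.4, Thm. 4.4).
* **(F4)** $A$ is Segal if and only if $\hom_A(a,-)$ is covariant for every $a$ (Prop. 8.13).

Expressions $f(s\wedge t)$ and $f(s\vee t)$, involving minima and maxima, abbreviate case splits on $(s\le t)\lor(t\le s)$, as in [RS, Prop. 3.5].

### Pasting diagrams

Put $\mathrm{pd}_0=\{\star\}$, and let $\mathrm{pd}_{n+1}$ consist of the finite lists of elements of $\mathrm{pd}_n$. Each $\pi$ has a shape $\hat\pi$, a finite globular set. The shape of $\star$ is a point. The shape of $(\pi_1,\dots,\pi_k)$ has vertices $0,\dots,k$, with $\hat\pi_i$ as the hom from $i-1$ to $i$ and all other homs empty.

For $\pi\in\mathrm{pd}_1$ put $\partial\pi=\star$, and let $\sigma,\tau:\widehat{\partial\pi}\to\hat\pi$ select the first and last vertices. In higher dimensions, define $\partial,\sigma,\tau$ entrywise. The $n$-globe $O_n$ is the shape of $(\cdots(\star)\cdots)\in\mathrm{pd}_n$. Removing its top cell gives $\partial O_n$.

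**Lemma 2.1.** For $\pi\in\mathrm{pd}_n$ with $n\ge1$, the shape $\hat\pi$ is obtained from $\sigma(\widehat{\partial\pi})$ by finitely many steps of this form: choose an $(n-1)$-cell $u$, and adjoin a new parallel cell $v$ and a new $n$-cell $u\to v$.

*Proof.* For $n=1$, adjoin the vertices and edges in order. For $n>1$, apply induction to each $\pi_i$. ∎

### Operads

A globular operad $P$ has sets $P_\pi$ of operations, source and target maps $P_\pi\to P_{\partial\pi}$, units, and an associative substitution [Le]. Two operations of the same arity are *parallel* if they have the same source and the same target; in dimension zero there is no condition.

The operad is *normalised* if $P_\star$ is a singleton. It is *contractible* if, for every $\pi$ of positive dimension, every parallel pair $\alpha,\beta\in P_{\partial\pi}$ is the source and target of an element of $P_\pi$.

We use the following standard construction [Lu, §3.2].

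**Endomorphism operads.** Let $G$ be a globular object in a category, such that the limits $G^\pi=\lim_{k\in\hat\pi}G_{\dim k}$ exist. There is an operad $\mathrm{End}(G)$ whose operations of arity $\star$ are the maps $G_0\to G_0$. For $\pi\in\mathrm{pd}_n$ with $n\geq1$, an operation $\theta$ of arity $\pi$ consists of parallel operations $\alpha,\beta$ of arity $\partial\pi$ and a map $|\theta|:G^\pi\to G_n$ satisfying
$$\mathrm{src}\circ|\theta|=|\alpha|\circ\sigma^*,\qquad \mathrm{tgt}\circ|\theta|=|\beta|\circ\tau^*$$
in that category. A functor $F$ preserving the limits $G^\pi$ induces an operad map $\mathrm{End}(G)\to\mathrm{End}(FG)$. An *action* of $P$ on $G$ is an operad map $P\to\mathrm{End}(G)$.

### Weak ω-categories in type theory

A *globular context* $X$ is a sequence of dependent types $X_n(b)$, for $b:X^{\partial O_n}$. Here, for a finite globular set $K$, the context $X^K$ has one variable
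$$d_k:X_{\dim k}(d|_{\partial k})$$
for each cell $k$ of $K$. The contexts $\bar X_n=X^{O_n}$ form a globular object of $\mathcal C$, whose limit over $\hat\pi$ is $X^\pi:=X^{\hat\pi}$. We write $X_n(u,v)$ when the lower boundary is understood.

A *weak ω-category structure* on $X$ is an action of a normalised contractible operad on $\bar X$. Choosing a contraction makes $X$ an algebra for Leinster's initial operad-with-contraction.

Every $\pi\in\mathrm{pd}_n$ is the boundary of an element of $\mathrm{pd}_{n+1}$ with the same shape. Contractibility therefore gives, for parallel $\theta,\theta'\in P_\pi$, a term
$$d:X^\pi\ \vdash\ \gamma(d):X_{n+1}(\theta d,\theta' d).\tag{2.1}$$

A *system of compositions* chooses in each dimension an identity operation $u\mapsto1_u$ and a binary vertical composition $\circ$, with the evident boundaries. A *dual* of $f:X_n(u,v)$ is a cell $f^*:X_n(v,u)$ together with cells $1_u\to f^*\circ f$ and $f\circ f^*\to1_v$.

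We call $X$ a *weak $(\omega,m)$-category* if, for every system of compositions and every $n>m$, there is a term assigning a dual to each $n$-cell. By coinduction these cells are weakly invertible. For $m=0$ this is the notion of weak ω-groupoid in [BG].

Say that $X$ is *groupoidal above $m$* if $\sum_vX_n(u,v)$ is contractible for every $n>m$ and every $(n-1)$-cell $u$. Here $v$ ranges over the cells parallel to $u$.

**Lemma 2.2.** A weak ω-category that is groupoidal above $m$ is a weak $(\omega,m)$-category.

*Proof.* The types of duals form a family over the contractible type $\sum_vX_n(u,v)$. It suffices to inhabit this family at $(u,1_u)$. Take $1_u^*=1_u$. The operations $u\mapsto1_u$ and $u\mapsto1_u\circ1_u$ are parallel, so (2.1) supplies cells between them in both directions. ∎

## 3. The transfer theorem

Fix $0\le m\le\omega$. Let $\Theta_m$ be the full subcategory of strict ω-categories on those freely generated by shapes $\hat\pi$, for $\pi\in\mathrm{pd}_n$ and $n\le m$. Thus $\Theta_0$ is the terminal category and $\Theta_1$ is the simplex category.

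Let $D_n\in\Theta_m$ be free on $O_{\min(n,m)}$. Maps $D_n\to S$ in $\Theta_m$ are the $n$-cells of $S$, because all cells of $S$ above dimension $m$ are identities. Hence $D$ is a globular object of $\Theta_m^{op}$.

Its limits $D^\pi$ exist. For $\pi\in\mathrm{pd}_n$ with $n\le m$, the object $D^\pi$ is free on $\hat\pi$. For $n>m$, every $(n-1)$-cell of $S$ is the source of exactly one $n$-cell, so Lemma 2.1 gives
$$\sigma^*:D^\pi\cong D^{\partial\pi}.\tag{3.1}$$
Strict composition, which is natural in $S$, gives maps $\mu_\pi:D^\pi\to D_n$ in $\Theta_m^{op}$. They constitute a map from the terminal operad to $\mathrm{End}(D)$.

Now let $N:\Theta_m^{op}\to\mathcal C$ be a functor, let $X$ be a globular context, and let $e:ND\to\bar X$ be a map of globular objects. The projections of $D^\pi$ induce maps
$$e^\pi:N(D^\pi)\to X^\pi.$$

**Theorem C.** Suppose that $X$ is groupoidal above $m$, and that $e^\pi$ is an equivalence for all $\pi\in\mathrm{pd}_n$ with $n\le m$. Then $X$ is a weak $(\omega,m)$-category, for an operad $P$ with the following properties. Write $\theta_X$ for the action of $\theta\in P_\pi$.

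* **(a)** For parallel $\alpha,\beta\in P_{\partial\pi}$, the operations in $P_\pi$ from $\alpha$ to $\beta$ are the terms of a contractible type.
* **(b)** For $\pi\in\mathrm{pd}_n$, the map $\theta_X\circ e^\pi$ is homotopic to $e_n\circ N(\mu_\pi)$. For $n=1$ the homotopy fixes the endpoints.
* **(c)** Any map homotopic to $\theta_X$ with fixed boundary is the action of an operation parallel to $\theta$.

*Proof.* First, $e^\pi$ is an equivalence for every $\pi$. Indeed, for $n>m$, Lemma 2.1 writes $\sigma^*:X^\pi\to X^{\partial\pi}$ as a composite of projections with contractible fibres. We have $\sigma^*e^\pi\equiv e^{\partial\pi}N(\sigma^*)$, so the claim follows from (3.1) by induction on $n$.

**Step 1: a relation between $ND$ and $X$.** Put $M=ND$. A *$K$-diagram* $w$ in $M$ is a family of terms $w_k:M_{\dim k}$, indexed by the cells of $K$ and judgmentally compatible with sources and targets. It determines $ew:X^K$. A term $w:M_n$ is the same as an $O_n$-diagram. We write $\partial w$ for its boundary, and $e_n(w)\equiv(e\partial w,\hat ew)$.

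By induction on $n$ we define types
$$R_n(w,b,r,c),\qquad w:M_n,\quad b:X^{\partial O_n},\quad r:R^{\partial O_n}(\partial w,b),\quad c:X_n(b),$$
and terms $\rho_n(w):R_n(w,e\partial w,\rho\partial w,\hat ew)$. Here, for a $K$-diagram $w$ and $d:X^K$, the context $R^K(w,d)$ has one variable
$$r_k:R_{\dim k}(w_k,\ d|_{\partial k},\ r|_{\partial k},\ d_k)$$
for each cell $k$. The term $\rho w:R^K(w,ew)$ is defined cellwise.

Each $R_n$ will have the form
$$R_n(w,b,r,c):\equiv\big(\kappa_w(b,r)=c\big)\tag{3.2}$$
for some $\kappa_w(b,r):X_n(b)$. Once this holds in dimensions up to $\dim K$,
$$E^K(w):\equiv\sum_{d:X^K}R^K(w,d)\quad\text{is contractible.}\tag{3.3}$$
To see this, list the variables in pairs $(d_k,r_k)$, in order of increasing dimension. Given the earlier pairs, each pair ranges over a based path space.

For $n=0$, take $\kappa_w:\equiv\hat ew$ and $\rho_0(w):\equiv\mathsf{refl}$. For $n>0$, the type $E^{\partial O_n}(\partial w)$ is contractible by (3.3). Evaluation at its point $(e\partial w,\rho\partial w)$ is therefore an equivalence
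$$\Big(\prod_{(b,r):E^{\partial O_n}(\partial w)}X_n(b)\Big)\to X_n(e\partial w).$$
Let $(\kappa_w,\rho_n(w))$ be the centre of its fibre over $\hat ew$. This completes the induction.

**Step 2: the relation is also contractible in the other direction.** A term $z:N(D^\pi)$ determines a $\hat\pi$-diagram $\bar z$ in $M$. Put
$$E^\pi:\equiv\sum_{z:N(D^\pi)}E^{\hat\pi}(\bar z).$$
By (3.3), the section $z\mapsto(z,e\bar z,\rho\bar z)$ of the projection $E^\pi\to N(D^\pi)$ is an equivalence. Its composite with the projection $E^\pi\to X^\pi$ is the equivalence $e^\pi$. So this second projection is an equivalence too. Hence, for each $d:X^\pi$,
$$F(d):\equiv\sum_{z:N(D^\pi)}R^{\hat\pi}(\bar z,d)\quad\text{is contractible.}\tag{3.4}$$

**Step 3: the operad.** Let $\mathcal G$ be the category whose objects are an object $S$ of $\Theta_m^{op}$ together with a span $N(S)\leftarrow E\to Y$ in $\mathcal C$. Its morphisms are triples of maps making both squares commute. It has a globular object $G$, where $G_n$ consists of $D_n$ and the span
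$$M_n\longleftarrow\sum_{w:M_n}E^{O_n}(w)\longrightarrow\bar X_n.$$
Sources and targets are given by restricting diagrams.

We claim that $G^\pi$ exists and consists of $D^\pi$ and the span $N(D^\pi)\leftarrow E^\pi\to X^\pi$. Consider a cone over $\hat\pi$ with vertex $N(S)\xleftarrow{p}E\xrightarrow{q}Y$. Its outer components assemble uniquely into maps $\varphi:S\to D^\pi$ and $\psi:Y\to X^\pi$. The commuting squares then determine the $M$- and $X$-coordinates of its middle components. What remains is one term $r_k$ for each cell $k$ of $\hat\pi$. These are exactly a term
$$x:E\ \vdash\ r(x):R^{\hat\pi}\big(\overline{N(\varphi)(px)},\ \psi(qx)\big),$$
that is, a map $E\to E^\pi$ over $N(\varphi)$ and $\psi$. This proves the claim.

Both projections $\mathcal G\to\Theta_m^{op}$ and $\mathcal G\to\mathcal C$, given by $S$ and $Y$, thus preserve these limits. They induce operad maps
$$\mathrm{End}(D)\longleftarrow\mathrm{End}(G)\longrightarrow\mathrm{End}(\bar X).$$
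Let $P\subseteq\mathrm{End}(G)$ consist of the operations that satisfy two conditions:

* their image in $\mathrm{End}(D)$ is strict composition;
* their zero-dimensional components are identity maps.

Both conditions hold for units and are preserved by source, target and substitution. So $P$ is a normalised operad acting on $\bar X$.

**Step 4: contractibility.** Let $\pi\in\mathrm{pd}_n$ with $n\ge1$, and let $\alpha,\beta\in P_{\partial\pi}$ be parallel. Write $\mu z$ for $N(\mu_\pi)(z)$.

The maps $|\alpha|\sigma^*,|\beta|\tau^*:G^\pi\to G_{n-1}$ are parallel, since $\sigma\sigma=\tau\sigma$ and $\sigma\tau=\tau\tau$. Their $\Theta_m^{op}$-components are the source and target of $\mu_\pi$. Their other components therefore amount to terms
$$b(d):X^{\partial O_n},\qquad r'(z,d,r):R^{\partial O_n}(\partial\mu z,b(d)).$$

An operation of $P_\pi$ from $\alpha$ to $\beta$ is a map $G^\pi\to G_n$ over $\mu_\pi$ with this boundary. Only its two top coordinates remain to be given: a cell depending on $d$, and a witness of $R_n$ depending on $(z,d,r)$. By (3.2), such operations are exactly the terms of
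$$\prod_{d:X^\pi}\ \sum_{c:X_n(b(d))}\ \prod_{(z,r):F(d)}\Big(\kappa_{\mu z}\big(b(d),r'(z,d,r)\big)=c\Big).\tag{3.5}$$

By (3.4), the inner product is equivalent to its value at the centre of $F(d)$. The sum then becomes a based path space. So (3.5) is contractible. This proves (a), and shows that $P$ is contractible. By Lemma 2.2, $X$ is a weak $(\omega,m)$-category.

**Step 5: properties (b) and (c).** Apply the middle component of $\theta$ to $(z,e\bar z,\rho\bar z)$. This gives a point of $E^{O_n}(\mu z)$ with first component $\theta_X(e^\pi z)$. The same contractible type contains $(e\mu z,\rho\mu z)$, which gives the homotopy in (b).

For $n=1$, both $\alpha$ and $\beta$ are identities. At this point we therefore have $b\equiv e\partial\mu z$ and $r'\equiv\rho\partial\mu z$. The witness in (3.5) and the path $\rho_1(\mu z)$ start at the same element of $X_1(b)$. Together they give $c(e^\pi z)=\hat e(\mu z)$ in $X_1(b)$.

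For (c), replace $c$ in (3.5) by the given map, and concatenate the witnesses with the given homotopy. ∎

For $m=0$, take $N$ to be a type, $X$ its tower of identity types, and $e$ iterated reflexivity. Under our type-theoretic assumptions this recovers the theorem of [BG].

## 4. Proof of the conjecture

Recall that $\Delta^k=\{(t_1,\dots,t_k)\mid t_k\le\dots\le t_1\}$. For a monotone map $\varphi:[j]\to[k]$ and $0\le i\le k+1$, put
$$\varphi^\flat(i)=\min\big(\{l\mid\varphi(l)\ge i\}\cup\{j+1\}\big).$$
With the conventions $t_0=1$ and $t_{j+1}=0$, the substitution
$$(t_1,\dots,t_j)\mapsto(t_{\varphi^\flat(1)},\dots,t_{\varphi^\flat(k)})$$
maps $\Delta^j$ to $\Delta^k$. We have $(\psi\varphi)^\flat=\varphi^\flat\psi^\flat$ and $\mathrm{id}^\flat=\mathrm{id}$. By the β- and η-rules,
$$N_A[k]:\equiv(\Delta^k\to A)$$
therefore defines a functor $\Theta_1^{op}\to\mathcal C$.

Define $e:N_AD\to\overline{H(A)}$ as follows. The map $e_0$ evaluates at the point of $\Delta^0$. We put $e_1(f):\equiv(f0,f1,\lambda t.ft)$. For $n\geq1$, we let $e_{n+1}(f)$ be the constant arrow on $e_n(f)$. This is a globular map, because the source and target maps $N_AD_{n+1}\to N_AD_n$ are identities for $n\geq1$.

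**Lemma 4.1.** If $A$ is Segal and $\pi=(\star,\dots,\star)$ has length $k\ge0$, then the spine map
$$e^\pi:(\Delta^k\to A)\to\sum_{x_0,\dots,x_k:A}\ \prod_{i=1}^k\hom_A(x_{i-1},x_i)$$
is an equivalence.

*Proof.* For $k\le1$ the map only repackages its argument. Let $k\ge1$, and let $J\subseteq\Delta^{k+1}$ be the subshape $(t_k\equiv1)\lor(t_{k+1}\equiv0)$. It is the union of the initial face $\Delta^k$ and the last edge, which meet in one vertex. The rules for tope disjunction give
$$(J\to A)\simeq\sum_{z:\Delta^k\to A}\ \sum_{y:A}\hom_A(z(1,\dots,1),y).$$
By induction it suffices to show that restriction $(\Delta^{k+1}\to A)\to(J\to A)$ is an equivalence. We exhibit it as a retract of
$$(\Delta^{k-1}\to(\Delta^2\to A))\longrightarrow(\Delta^{k-1}\to(\Lambda^2_1\to A)),$$
which is an equivalence by (F1) and extensionality.

The section sends $f$ to
$$\tilde f(u)(s,t):\equiv f(u_1\vee s,\dots,u_{k-1}\vee s,s,t).$$
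Formally, we split into the cases $u_{j+1}\le s\le u_j$ for $0\le j<k$, where $u_0=1$ and $u_k=0$. In case $j$ the value is $f(u_1,\dots,u_j,s,\dots,s,t)$, and these values agree on overlaps. The retraction sends $g$ to
$$\lambda(t_1,\dots,t_{k+1}).\,g(t_1,\dots,t_{k-1})(t_k,t_{k+1}).$$

Since $\Lambda^2_1$ is $(s\equiv1)\lor(t\equiv0)$, the same formulas apply to $J$ and $\Lambda^2_1$, and they commute with restriction. The composite is the identity, because $t_k\le t_i$ for $i<k$. ∎

**Proof of Theorem A, (1)⇒(2) and the final assertions.** Let $A$ be Segal. By (F2) and induction, all types in $H(A)$ of dimension at least one are discrete. So $H(A)$ is groupoidal above 1. The map $e_0$ is an equivalence, and Lemma 4.1 handles $\mathrm{pd}_1$. Theorem C now gives the weak $(\omega,1)$-category structure and the contractible types of operations.

Let $\theta$ be an operation of arity $(\star,\star)$. For composable $f,g$, let $z:\Delta^2\to A$ be the filler that defines $g\circ f$ in [RS]. Its spine is $(f,g)$ and its long edge is $g\circ f$. By C(b), $\theta_X(f,g)=g\circ f$ with fixed endpoints. By C(c), some operation acts judgmentally as $g\circ f$. The same argument for the empty list gives $\mathsf{id}_x$.

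The tower consisting of $A$, then $\hom_A$, then iterated identity types is also groupoidal above 1. The proof applies to it, with reflexivity in place of constant arrows in the definition of $e$. ∎

## 5. The Yoneda lemma over an arbitrary type

Let $C$ be a family over a type $B$. A *lift* of $g:\mathbf 2\to B$ is a term $k:\prod_tC(gt)$. A *marking* of $C$ is a proposition-valued predicate on arrows with lifts, subject to three conditions.

* **(M1)** For each $g$, evaluation at $0$ is an equivalence from the marked lifts of $g$ to $C(g0)$.
* **(M2)** Constant lifts of constant arrows are marked.
* **(M3)** Let $K$ be a section of $C$ over a square $\mathbf 2\times\mathbf 2\to B$. If $K(-,0)$ and all $K(s,-)$ are marked, then $K(-,1)$ is marked.

A section $\phi$ of $C$ is *marked* if $\phi\circ g$ is marked for every $g$. This is a proposition. Markings pull back along arbitrary maps.

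A covariant family is marked by taking all lifts, by (F3). Every section is then marked.

A cocartesian family over a Rezk type is marked by its cocartesian arrows. By [BW, §5], being cocartesian is a proposition, cocartesian lifts are unique, and identities are cocartesian. Moreover, if $k$ is cocartesian, then $l$ is cocartesian if and only if $l\circ k$ is. For (M3), apply this last fact to the two factorizations of the diagonal of $K$.

**Lemma 5.1.** Suppose given $i:B_0\to B$, $r:B\to B_0$, and $h_x:\mathbf 2\to B$ for $x:B$, such that
$$r(iy)\equiv y,\qquad h_x(0)\equiv i(rx),\qquad h_x(1)\equiv x,\qquad h_{iy}(t)\equiv iy.$$
For any marked family $C$ over $B$, restriction along $i$ is an equivalence on marked sections.

*Proof.* Let $L(g,-)$ be the inverse of the equivalence in (M1). For a marked section $\psi$ of $i^*C$, define
$$\psi^+(x):\equiv L(h_x,\psi(rx))(1).$$
Given $g:\mathbf 2\to B$, put $K(s,t):\equiv L(h_{gs},\psi(r(gs)))(t)$. Every $K(s,-)$ is marked. The edge $K(-,0)$ equals $\psi\circ r\circ g$ by extensionality, so it is marked. By (M3), $\psi^+\circ g$ is marked. Hence $\psi^+$ is a marked section.

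Since $h_{iy}$ is constant, (M1) and (M2) give $\psi^+(iy)=\psi(y)$. Conversely, let $\phi$ be a marked section of $C$. Then $\phi\circ h_x$ is a marked lift starting at $\phi(i(rx))$, so (M1) gives $(\phi\circ i)^+(x)=\phi(x)$. Function extensionality finishes the proof. ∎

**Proof of Theorem B(1).** By repeated use of Lemma 2.1, the type $H^\pi_a$ is obtained from the unit type by finitely many extensions of the form
$$B_0\quad\rightsquigarrow\quad B=\sum_{y:B_0}\ \sum_{v:T(y)}\hom_{T(y)}(u(y),v).$$
For each extension, let $r$ be the projection and put
$$i(y):\equiv(y,u(y),\mathsf{id}),\qquad h_{(y,v,f)}(t):\equiv\big(y,\ ft,\ \lambda s.f(s\wedge t)\big).$$
The equations of Lemma 5.1 hold with no assumption on $T(y)$. The composite of the maps $i$ selects $1_a$. Over the unit type every arrow is equal to a constant one, so every section is marked by (M2). Composing the restriction equivalences proves the claim. ∎

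For example, let $A$ be Segal, and let $b(d)$ be the boundary of an $n$-cell with initial vertex $a$, depending on $d:H^\pi_a$, where $n\ge1$. The family $H(A)_n(b(d))$ is covariant. For $n=1$ this follows from (F4). For larger $n$ it follows from discreteness and the covariance of identity types in a covariant family [RS, Thm. 8.26]. Thus every such coherence problem reduces to the constant diagram.

For the converse we need one observation.

**Lemma 5.2.** Let $C$ be a family of discrete types over $A$, with any operation $\mathrm{tr}:\prod_{x,y}\hom(x,y)\to C(x)\to C(y)$. For every $g:\hom(x,y)$ and every lift $k$ of $g$,
$$\mathrm{tr}(g,k0)=\mathrm{tr}(\mathsf{id}_y,k1).$$

*Proof.* The term $\lambda s.\,\mathrm{tr}(\lambda t.g(s\vee t),\,ks)$ is an arrow between these elements in the discrete type $C(y)$. ∎

**Proof of Theorem B(2).** Let $C$ be covariant. Covariance at $\mathsf{id}_a$ says that $C(a)$ is discrete. The Yoneda map is an equivalence by part (1), applied to the pullback of $C$ to $\sum_x\hom(a,x)$.

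Conversely, sections of the Yoneda maps give an operation $\mathrm{tr}$ with $\mathrm{tr}(\mathsf{id},u)=u$. Fix an arrow $g$, put $g^s:\equiv\lambda t.g(s\wedge t)$, and define
$$\ell:C(g0)\to\prod_sC(gs),\qquad \ell(u)(s):\equiv\mathrm{tr}(g^s,u).$$
Then $\ell(u)(0)=u$. If $k$ is a lift of $g$, then $\lambda t.k(s\wedge t)$ is a lift of $g^s$ from $k0$ to $ks$. Lemma 5.2 gives
$$\ell(k0)(s)=\mathrm{tr}(\mathsf{id},ks)=ks.$$
By extensionality, $\ell$ is inverse to $\mathrm{ev}_0$. So $C$ is covariant by (F3). ∎

## 6. The converse in Theorem A

**(2)⇒(3).** Choose operations $\varepsilon$ and $\bullet$ of arities $()$ and $(\star,\star)$. They have the required types because the operad is normalised. For the same reason, $f\mapsto\varepsilon_y\bullet f$ is parallel to the unit operation. By (2.1) there is an arrow $\varepsilon_y\bullet f\to f$ in $\hom_A(x,y)$. Discreteness turns it into an equality.

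**(3)⇒(1).** The arrow $\varepsilon_y$ need not be constant, so we first correct the composition. Fix $a$ and put $C=\hom_A(a,-)$. For $f:C(y)$, define
$$k(s):\equiv\lambda t.\,\varepsilon_{ft}(s\wedge t).$$
Its values at $t=0$ and $t=1$ are $a$ and $\varepsilon_y(s)$. Thus $k$ is a lift of $\varepsilon_y$ to $C$, and $k0\equiv f$. Put $\delta f:\equiv k1$. Lemma 5.2, applied to the operation $\bullet$, gives
$$\mathsf{id}_y\bullet\delta f=\varepsilon_y\bullet f=f.$$
Hence $\mathrm{tr}(g,f):\equiv g\bullet\delta f$ gives sections of the Yoneda maps of $C$. By Theorem B(2), $C$ is covariant. This holds for every $a$, so $A$ is Segal by (F4). ∎

**Discreteness is necessary.** Let $A$ be the simplicial abelian group of reduced integral chains on $\Delta^2/\partial\Delta^2$. Regard it as a levelwise discrete simplicial space. It is Reedy fibrant, and so is a type in the model of [RS, Appendix A].

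Its hom tower is built from powers and pullbacks of $A$. It is therefore a reflexive globular abelian group object. Such an object is a strict ω-category: the composite of $x$ and $y$ along a common boundary $z$ is $x+y-1_z$. But $A_1=0$ and $A_2=\mathbb Z$, so $A$ is not a Segal space. By [RS, Appendix A.3], it is not a Segal type.

## 7. Two further applications

Section 6 of [RS] describes the low-dimensional structure of Segal types, functors and natural transformations. Theorem C supplies all of its coherences.

**Corollary 7.1.** Let $(B_a)_{a:I}$ be a family of Segal types, for example all Segal types in a universe. The globular context with objects $a:I$ and hom towers $H(B_a\to B_b)$ is a weak $(\omega,2)$-category.

*Proof.* We use Berger's description of $\Theta_2$ [Ber]. Its objects are lists $[k;q_1,\dots,q_k]$ of natural numbers. A map $[j;p_1,\dots,p_j]\to[k;q_1,\dots,q_k]$ consists of monotone maps $\varphi:[j]\to[k]$ and $\varphi_{il}:[p_i]\to[q_l]$, for $\varphi(i-1)<l\le\varphi(i)$. Maps are composed componentwise. Define
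$$N[k;q_1,\dots,q_k]:\equiv\sum_{a_0,\dots,a_k:I}\ \prod_{l=1}^k\big(\Delta^{q_l}\to(B_{a_{l-1}}\to B_{a_l})\big).$$
A map as above sends $(a,F)$ to $(a\circ\varphi,F')$. Here $F'_i(t)$ is the composite of the functions $F_l(\varphi_{il}t)$ for $\varphi(i-1)<l\le\varphi(i)$, and an empty composite is the identity. This defines a functor, because composition of functions is judgmentally associative and unital.

Let $e$ be the identity on objects, and the map of §4 on each hom tower. The types $B_a\to B_b$ are Segal by (F1), so the globular context is groupoidal above 2. For $\pi$ of dimension at most 2, the map $e^\pi$ is a product of maps from Lemma 4.1, fibrewise over $a_0,\dots,a_k$. So Theorem C applies. ∎

A *Segal $\Theta_m$-space* is a functor $W$ from $\Theta_m^{op}$ to Kan complexes such that
$$W(D^\pi)\to\operatorname{holim}_{k\in\hat\pi}W(D_{\dim k})$$
is a weak equivalence for all $\pi$ of dimension at most $m$. Rezk's models of $(\infty,m)$-categories are examples [Re, Ha].

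**Corollary 7.2.** Let $W$ be a Segal $\Theta_m$-space, where $0\le m\le\omega$. There is a weak $(\omega,m)$-category $X$ in Kan complexes and a levelwise weak equivalence $WD\to\bar X$, compatible with composition as in C(b). Its vertices form a Batanin–Leinster weak ω-category whose cells above dimension $m$ are weakly invertible.

*Proof.* Kan complexes and Kan fibrations model the type theory of §2 without shapes, and its equivalences are the weak equivalences [KL, LW]. For $n\le m$, inductively factor $W(D_n)\to X^{\partial O_n}$ as a weak equivalence $e_n$ followed by a Kan fibration $\bar X_n\to X^{\partial O_n}$. For $n>m$, use identity types and reflexivity.

Then $X$ is groupoidal above $m$. For each $\pi$, the diagram $k\mapsto\bar X_{\dim k}$ is Reedy fibrant, since its matching maps are the fibrations just chosen. Its limit $X^\pi$ is therefore a homotopy limit. The Segal condition now says that $e^\pi$ is an equivalence in dimensions at most $m$. Apply Theorem C. Taking vertices preserves limits, and hence the operad action and the duals. ∎

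Comparable results were known for spaces [Ba] and for Trimble's $n$-categories [Ch]. Corollary 7.2 constructs the algebraic structure for Rezk's model. It does not assert an equivalence of homotopy theories.
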